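\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\DeclareMathOperator{\lin}{lin}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{}

\title{Red and blue triples, and a short proof of the\\ matching lattice theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz (1987) determined the lattice generated by the perfect matchings of a matching-covered graph, and Carvalho, Lucchesi, and Murty (2002) showed that some of the perfect matchings form a basis of it. Abdi and Silina (2025) gave a polyhedral proof of both theorems. Most of their work goes into finding a facet-defining cut that some perfect matching meets in three edges. We replace that part by a direct argument on a single cut, which compares the triples of cut edges that extend to a matching of one shore with those that extend to a matching of the other. We also shorten the remaining steps. The only theorems of matching theory that the resulting proof assumes are Edmonds' description of the perfect matching polytope and the Gallai--Edmonds theorem.
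\end{abstract}

\section{Introduction}

A connected graph $G=(V,E)$ with $E\neq\emptyset$ is \emph{matching-covered} if its perfect matchings cover $E$. Our graphs are loopless and may have parallel edges, and we identify edge sets with their incidence vectors. Write $P(G)$ for the convex hull of the perfect matchings, $L(G)$ for the set of their integer linear combinations, and
\[
\bar L(G):=\lin(P(G))\cap\Z^E
\]
for the set of integer vectors in their linear hull. Clearly $L(G)\subseteq \bar L(G)$.

The inclusion is strict for the Petersen graph. Building on work of Seymour~\cite{Seymour}, Lov\'asz~\cite{Lovasz} proved that this one graph accounts for the whole difference between the two lattices. Carvalho, Lucchesi, and Murty~\cite{CLM1,CLM2,CLM3} then used ear decompositions to find a basis of $L(G)$ among the perfect matchings; see also the book~\cite{LM}. The simplest earlier proof of these results that we know is the polyhedral one of Abdi and Silina~\cite{AS}. Silina~\cite{Silina} subsequently gave a polynomial-time construction of the basis, which takes Lov\'asz's theorem and a theorem of Campos and Lucchesi~\cite{CL} as given. Here we keep the plan of~\cite{AS} and give a simpler proof of its difficult step.

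\subsection{The Main Theorem and the Integral Basis Theorem}

Let $G=(V,E)$ be matching-covered. For $X\subseteq V$, put $\bar X:=V\setminus X$, let $E[X]$ be the set of edges inside $X$, and let $\delta(X)$ be the cut with \emph{shores} $X$ and $\bar X$. For $A\subseteq E$, put $x(A):=\sum_{e\in A}x_e$.

\paragraph{Separating cuts.}
Let $C=\delta(X)$, where $|X|$ is odd and $1<|X|<|V|-1$, and consider the face $P(G;C):=\{x\in P(G):x(C)=1\}$. The cut $C$ is \emph{separating} if the perfect matchings in this face cover $E$, and \emph{tight} if the face is all of $P(G)$. When $C$ is separating, its \emph{contractions} $G/X$ and $G/\bar X$ are matching-covered. The perfect matchings in $P(G;C)$ are then the unions of two perfect matchings, one from each contraction, that use the same edge of $C$. In particular, every perfect matching of a contraction extends to one of $G$.

\paragraph{Bricks.}
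A \emph{tight cut decomposition} of $G$ is obtained by replacing $G$ with the two contractions of a tight cut, and repeating until no graph on the list has a tight cut. A non-bipartite matching-covered graph without tight cuts is a \emph{brick}. A \emph{Petersen brick} is a copy of the Petersen graph, possibly with parallel edges added.

\begin{theorem}[Main Theorem; \cite{Lovasz,CLM3}]\label{main}
Let $G$ be a matching-covered graph. Then $L(G)$ has a lattice basis consisting of perfect matchings. Moreover, let $H_1,\dots,H_p$ be the Petersen bricks in a tight cut decomposition of $G$, and let $A_i$ be the edge set of any $5$-cycle of $H_i$, parallel edges included. Then
\[
L(G)=\{x\in\bar L(G): x(A_i)\equiv 0 \pmod 2 \text{ for } i=1,\dots,p\}.
\]
In particular, $2x\in L(G)$ for all $x\in\bar L(G)$, and $L(G)=\bar L(G)$ if $p=0$.
\end{theorem}

\paragraph{The Integral Basis Theorem.}
Call a face $F$ of $P(G)$ \emph{good} if some of the perfect matchings in $F$ form a basis of the lattice $\lin(F)\cap\Z^E$, and call $G$ \emph{good} if $P(G)$ is good. The Main Theorem reduces quickly to the following case.

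\begin{theorem}[Integral Basis Theorem]\label{basis}
Every bipartite matching-covered graph is good, and so is every brick that is not a Petersen brick.
\end{theorem}

\subsection{Two classical theorems}

\paragraph{Edmonds' theorem \cite{Edmonds}.}
The polytope $P(G)$ consists of the vectors $x\geq 0$ with $x(\delta(v))=1$ for all $v\in V$ and $x(\delta(X))\geq1$ for all $X\subseteq V$ of odd size.

A separating cut $C$ is a \emph{facet cut} if $P(G;C)$ is a facet of $P(G)$. If the perfect matchings in a facet all miss some edge $e$, then that facet is defined by $x_e\geq0$. So every facet is defined by a non-negativity inequality or by a facet cut.

\paragraph{The Gallai--Edmonds theorem \cite[Theorem 3.2.1]{LP}.}
We need only the following case. Let $J$ be a graph for which the set $D:=\{v: J-v\text{ has a perfect matching}\}$ is nonempty, and let $T$ be the set of vertices outside $D$ with a neighbor in $D$. Then $J[D]$ has exactly $|T|+1$ components, and each is \emph{factor-critical}: deleting any one of its vertices leaves a graph with a perfect matching. Note that a factor-critical graph has odd order, and is non-bipartite unless it is a single vertex.

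\subsection{Proof ingredients: the Five-Edge Lemma and the Intersection Theorem}

\begin{lemma}[Five-Edge Lemma]\label{five}
If a separating cut of a matching-covered graph is not tight, then some perfect matching meets it in exactly three or exactly five edges.
\end{lemma}

\begin{theorem}[Intersection Theorem]\label{intersection}
Let $G$ be a brick that is not a Petersen brick. Then every facet cut of $G$ meets some perfect matching in exactly three edges.
\end{theorem}

Both statements are contained in the results of an unpublished report of Campos and Lucchesi~\cite{CL}, which we know only at second hand. Our contribution is the proofs below.

\paragraph{Proof outline.}
Fix a facet cut of a brick, and color a set of its edges red if it extends to a matching of one shore, and blue if it extends to a matching of the other. Suppose no triple has both colors. An exchange argument finds five edges that have both, and these sort the cut into five classes. The Gallai--Edmonds theorem attaches an independent set to each class. Comparing these sets exhibits a tight cut unless each shore is a $5$-cycle, in which case we have a Petersen brick.

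For the Integral Basis Theorem, we glue bases of the two contractions of a facet cut and add a perfect matching with three edges in the cut.

\paragraph{Relation to earlier proofs.}
Abdi and Silina prove that \emph{some} facet cut has the property in Theorem~\ref{intersection}. They use an induction over graphs with one brick, which involves edge deletions, barriers, uncrossing, and a study and count of the faces of codimension two. When deleting an edge creates a Petersen brick, they need a further case analysis, for whose details they refer to~\cite{CLM1,LM}. Our proof of Theorem~\ref{intersection} has no induction on the graph, and none of these steps occurs in it. We also do without two results that~\cite{AS} imports: the formula for $\dim P(G)$ in terms of the number of bricks~\cite{ELP,Naddef}, and a theorem on the integer decomposition property~\cite{ACLS}.

Several ideas are borrowed. The plan of \S\ref{sec:main}, including the passage to the cut around a $5$-cycle, is from~\cite{AS}. The gluing in~\ref{glue} is the merger operation of~\cite[\S6.3.1]{LM}, and graphs without facet cuts are treated in~\ref{lift} as in~\cite{Silina}. The exchange property in \S\ref{sec:five} is the one behind Bouchet's matching delta-matroids~\cite{Bouchet}. The search for a four-vertex path there adapts Seinsche's theorem~\cite{Seinsche} to Gallai's colorings without rainbow triangles~\cite{Gallai}. Kaiser, Sereni, and Yilma~\cite{KSY} used induced four-vertex paths in a similar way to find Petersen subdivisions when both shores are cycles.

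\paragraph{Paper outline.}
The Five-Edge Lemma is proved in \S\ref{sec:five}. After some preparation in \S\ref{sec:ingredients}, the Intersection Theorem is proved in \S\ref{sec:intersection}. Theorems~\ref{basis} and~\ref{main} follow in \S\ref{sec:main}.

\section{Proof of the Five-Edge Lemma}\label{sec:five}

Let $C=\delta(X)$ be a separating cut. Form $G_X$ from $G[X]$ by attaching each edge of $C$ at its end in $X$, with a new vertex of its own as the other end. An \emph{$X$-matching} is a matching $N$ of $G_X$ that covers $X$, and its \emph{trace} is $N\cap C$. A subset of $C$ is \emph{red} if it is the trace of an $X$-matching, and \emph{blue} if it is the trace of an $\bar X$-matching. A set has both colors exactly when it equals $M\cap C$ for a perfect matching $M$ of $G$. As $C$ is separating, every singleton has both colors.

An \emph{$N$-path} is an $N$-alternating path of $G_X$ between two new vertices, and it \emph{links} its end edges $e,f\in C$. Switching $N$ along it gives an $X$-matching with trace $(N\cap C)\sd\{e,f\}$. If $N,N'$ have traces $S,S'$, then $N\sd N'$ is a vertex-disjoint union of cycles and $N$-paths, and the paths link the elements of $S\sd S'$ in pairs. This gives the \emph{exchange property}, which holds equally for blue sets:
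\begin{quote}
If $S,S'$ are red, then $S\sd S'$ can be partitioned into pairs so that $S\sd U$ is red for every union $U$ of these pairs.
\end{quote}

Now assume that $C$ is not tight and that no triple has both colors. We must find a set of five edges with both colors.

\paragraph{Coloring pairs.}
Exchange between a red triple and a singleton outside it produces a second red triple in their union, and the same goes for blue. Hence:
\begin{equation}\label{four}
\text{a set of four edges containing a red and a blue triple contains two of each.}
\end{equation}
As $C$ is not tight, some set $S$ with $|S|\geq3$ has both colors. Any two edges $a,b\in S$ lie in a red triple inside $S$: apply exchange to $\{a\}$ and $S$, and take the pair containing $b$. Likewise they lie in a blue triple inside $S$.

Fix $s\in S$, and give each pair $ab$ in $S-s$ the color of $\{s,a,b\}$, if that triple has one. Some pair is colored, and the following hold.
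\begin{itemize}
\item[(i)] If $ab$ and $ac$ have opposite colors, then $bc$ is colored.
\item[(ii)] Every colored pair $ab$ has a \emph{witness}: an element $c$ such that $ac$ and $bc$ have opposite colors.
\end{itemize}
Both follow from \eqref{four} applied to $\{s,a,b,c\}$. For (ii), choose $c\in S$ so that $\{a,b,c\}$ and $\{s,a,b\}$ have opposite colors.

\paragraph{A four-vertex path.}
View the red pairs and the blue pairs as two graphs on $S-s$. Take a minimal set $U\subseteq S-s$ that contains a colored pair, and contains a witness for each of its colored pairs. Both colors occur in $U$. A witness is joined in red to one member of its pair, so a red component of $U$ with at least two elements has the same two properties as $U$. Thus $U$ is connected in red, and similarly in blue.

Next take a minimal $W\subseteq U$ with $|W|\geq2$ that is connected in both colors, and let $v\in W$. Since $|W|\geq3$, the set $W-v$ is disconnected in one color, say red. Each red component of $W-v$ contains a red neighbor of $v$, and one of them also contains a blue neighbor. A red path between these two neighbors contains a pair $cb$ such that $vc$ is blue and $vb$ is not. By (i), $vb$ is red. Let $d$ be a red neighbor of $v$ in another red component. Neither $dc$ nor $db$ is red, so (i) shows first that $dc$ is blue and then that $db$ is blue. Thus $d,v,b,c$ is a red path and $b,d,c,v$ is a blue path.

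Apply exchange to the red triples $\{s,b,c\}$ and $\{s,d,v\}$. If $d$ were paired with $b$ or with $c$, then $\{s,c,d\}$ or $\{s,b,d\}$ would be red. So $d$ is paired with $v$, and $\{s,b,c,d,v\}$ is red. The same argument on the blue path shows that this set is blue.\qed

\section{Ingredients for the Intersection Theorem}\label{sec:ingredients}

We begin with two standard observations.

\begin{fact}\label{shores}
{\bf Shores.} \emph{If $\delta(X)$ is separating and not tight, then $G[X]$ is connected and non-bipartite.}

Each component of $G[X]$ is incident with an edge of the cut. A perfect matching that meets the cut in this edge alone shows that the component is odd and all the others are even. So there is just one component. If $G[X]$ were bipartite, the same matchings would show that one side is larger by one and contains the ends in $X$ of all cut edges. The cut would then be tight.
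\end{fact}

\begin{fact}\label{potentials}
{\bf Potentials.} \emph{If $G$ is a brick and $w^\top x$ is constant on $P(G)$, then there is $\pi\in\R^V$ with $w_e=\pi_u+\pi_v$ for every edge $e=uv$.}

Indeed, the only constraints in Edmonds' theorem that hold with equality throughout $P(G)$ are the degree equations, so these define its affine hull. We will also use the following consequence of the equations for $\pi$: if $w$ has the constant value $\gamma$ on a connected non-bipartite subgraph, then $\pi=\gamma/2$ on its vertices.
\end{fact}

For the rest of this section, $C=\delta(X)$ is a separating cut in which no triple has both colors. A \emph{pentagon} is a set of five edges of $C$ with both colors.

\begin{fact}\label{pentagon}
{\bf Labeling a pentagon.} \emph{A pentagon $S$ can be labeled $\{s_i:i\in\Z_5\}$ so that its triples with consecutive labels are red and its other triples are blue.}

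Join two elements of $S$ if the remaining triple is red. Exchange between $S$ and $\{s\}$ shows that deleting any vertex $s$ from this graph leaves a graph with a perfect matching, so all degrees are at least two. The same holds for the graph defined by blue triples. The two graphs are edge-disjoint, so they are complementary $5$-cycles. Label $S$ along the first.

Consequently, if $N$ is an $X$-matching with trace $S$, then some $N$-path links $s_i$ and $s_j$ if and only if $j=i\pm1$. Multiplying all labels by two interchanges the roles of the two colors.
\end{fact}

\begin{fact}\label{reroute}
{\bf Rerouting.} \emph{Suppose an $N$-path with end edge $e$ meets an $N$-path $Q$ that links $f$ and $g$, where $e\notin\{f,g\}$. Then some $N$-path links $e$ with $f$ or with $g$.}

Follow the first path from $e$ to its first vertex on $Q$. The edge of $N$ at that vertex belongs to $Q$, so we arrive by an edge outside $N$. Continue along $Q$, starting with the edge of $N$.

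Here is a consequence, for $N$ whose trace is a labeled pentagon $S$ and for $f\in C\setminus S$:
\begin{equation}\label{opposite}
\text{if an $N$-path links $s_i$ and $f$, then $\{s_{i-1},f,s_{i+1}\}$ is red.}
\end{equation}
To see this, take an $N$-path linking $s_{i+2}$ and $s_{i+3}$. Neither of these can be linked with $s_i$, so the two paths are vertex-disjoint, and we may switch along both.
\end{fact}

\begin{fact}\label{position}
{\bf The position of an edge.} Let $S$ be a labeled pentagon, let $f\in C\setminus S$, and let $N,N_f$ be $X$-matchings with traces $S,\{f\}$. One path of $N\sd N_f$ links $f$ with some $s_i$. By~\ref{pentagon}, the other two link $s_{i+1}$ with $s_{i+2}$, and $s_{i+3}$ with $s_{i+4}$. Hence $S-s_i+f$, $\{f,s_{i+1},s_{i+2}\}$ and $\{s_{i+3},s_{i+4},f\}$ are red. Together with \eqref{opposite}, this shows that every red triple of $S$ containing $s_i$ stays red when $f$ replaces $s_i$. The other shore gives an index $j$ with the same properties in blue.

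We claim that $i=j$. Otherwise, after rotating and reflecting the labels, $i=0$ and $j\in\{1,2\}$. If $j=1$, then $\{f,s_3,s_4\}$ has both colors, and if $j=2$, then $\{f,s_1,s_4\}$ has both colors. This proves the claim.

The choices on the two shores were independent, so $i$ depends only on $S$ and $f$. We call it the \emph{position} of $f$ relative to $S$, and we give $s_i$ position $i$. We have shown that \emph{$S-s_i+f$ is a labeled pentagon, with $f$ carrying the label $i$.}
\end{fact}

\begin{fact}\label{classes}
{\bf The five classes.} \emph{Let $C_i$ be the set of edges in position $i$ relative to $S$. A triple of edges from three different classes is red if and only if the three indices are consecutive.}

We show that when $f\in C_i-s_i$ replaces $s_i$, every $g\in C_j$ with $j\neq i$ keeps its position. The statement then follows by substituting the three edges into $S$ one at a time.

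We may assume that $g\neq s_j$ and, interchanging the colors if necessary, that $j=i\pm2$. Let $N,N_f,N_g$ be $X$-matchings with traces $S,\{f\},\{g\}$. Let $Q_f$ be the path of $N\sd N_f$ linking $s_i$ and $f$, and let $Q_g$ be the path of $N\sd N_g$ linking $s_j$ and $g$. If they met, then by~\ref{reroute} an $N$-path would link $s_j$ with $s_i$ or with $f$. The first is excluded by~\ref{pentagon}. The second makes $\{s_{j-1},f,s_{j+1}\}$ red by \eqref{opposite}, although its labels in $S-s_i+f$ are not consecutive. So the paths are vertex-disjoint, and $Q_g$ is also a component of $(N\sd Q_f)\sd N_g$. Since $N\sd Q_f$ has trace $S-s_i+f$, the position of $g$ is still $j$.
\end{fact}

\section{Proof of the Intersection Theorem}\label{sec:intersection}

Let $C=\delta(X)$ be a facet cut of a brick $G$, and suppose no perfect matching meets $C$ in exactly three edges. We show that $G$ is a Petersen brick.

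By the Five-Edge Lemma, there is a perfect matching $M$ such that $S:=M\cap C$ is a pentagon. Label it, and let $C_0,\dots,C_4$ be the classes of~\ref{classes}. Form $G^+$ from $G_X$ by merging, for each $i$, the new ends of the edges of $C_i$ into one vertex $b_i$. The restriction $N$ of $M$ to $E[X]\cup C$ is a perfect matching of $G^+$. Write $v^*$ for the mate of $v$ under $N$, and put $Y^*:=\{v^*:v\in Y\}$ and $a_i:=b_i^*$. The ten vertices $a_i,b_i$ are the \emph{terminals}. Define
\[
D_i:=\{v\neq b_i : G^+-b_i-v\text{ has a perfect matching}\}.
\]
Then $a_i\in D_i$. By~\ref{classes}, $b_j\in D_i$ if and only if $j=i\pm1$.

\paragraph{Each $D_i$ is independent.}
By symmetry let $i=0$. Apply the Gallai--Edmonds theorem to $J:=G^+-b_0$, so that $D=D_0$. Let $K$ be the vertex set of a component of $J[D_0]$, and $E_K$ its edge set.

Suppose a matching of $J$ misses at most two vertices of $D_0$. In each of the $|T|+1$ components of $J[D_0]$, an odd number of vertices are not matched within the component. These vertices are missed or matched into $T$, so there are at most $|T|+2$ of them in all, and hence exactly one in each component. The matching therefore has $(|K|-1)/2$ edges in $E_K$.

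Now let $N'$ be an $X$-matching with at most one edge in each class. The only vertices of $D_0$ that the matching $N'\setminus C_0$ of $J$ can miss are $b_1$, $b_4$, and the end in $X$ of an edge of $N'\cap C_0$. So
\begin{equation}\label{count}
|N'\cap E_K|=(|K|-1)/2,
\end{equation}
unless $N'$ meets $C_0$ and avoids both $C_1$ and $C_4$. In particular, \eqref{count} holds for $N$, and for every $N'$ with trace $\{f\}$ where $f\notin C_0$. It also holds when $f\in C_0$. In that case $N\sd N'$ has a path $Q$ linking $s_1$ and $s_2$, and as vectors,
\[
N'=(N\sd Q)+(N'\sd Q)-N.
\]
The matchings on the right have traces $\{s_0,s_3,s_4\}$, $\{f,s_1,s_2\}$ and $S$, so all three satisfy \eqref{count}.

Thus $x(E_K)=(|K|-1)/2$ holds on the facet $P(G;C)$ and at the point $M$ outside it, and therefore on all of $P(G)$. Take $\pi$ as in~\ref{potentials} for the incidence vector of $E_K$. By~\ref{shores}, $\pi$ vanishes on $\bar X$, so its equations remain valid in $G^+$ if we set $\pi_{b_j}:=0$ for all $j$. If $|K|>1$, then $J[K]$ is connected and non-bipartite, so $\pi=1/2$ on $K$. Then $K\subseteq X$, and the value of $x(E_K)$ shows that $\delta(K)$ is a tight cut of $G$. As $G$ is a brick, $|K|=1$.

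\paragraph{Two rules.}
We now know that $|D_0|=|T|+1$. The neighbors of $D_0$ in $G^+$ lie in $T+b_0$, which has size $|D_0|$, so they are exactly the vertices of $D_0^*$. The same holds for every $D_i$, which gives the first rule.
\begin{itemize}
\item[(A)] If $v$ has a neighbor in $D_i$ in the graph $G^+$, then $v^*\in D_i$.
\end{itemize}
If $a_j\in D_i$, then applying (A) along $N$-paths from $s_j$ to $s_{j-1}$ and to $s_{j+1}$ gives $b_{j-1},b_{j+1}\in D_i$, and so $j=i$. Hence the terminals in $D_i$ are precisely $a_i,b_{i-1},b_{i+1}$.

The second rule comes from the absence of tight cuts.
\begin{itemize}
\item[(B)] If $Y$ is a set of non-terminals whose neighbors in $G^+$ all lie in $Y^*+a_j$ for some $j$, then $Y=\emptyset$.
\end{itemize}
Indeed, $Y^*+a_j\subseteq X$, so $Y$ has the same neighbors in $G$. Every perfect matching of $G$ matches the vertices of $Y$ with all but one vertex of $Y^*+a_j$. It therefore has just one edge leaving the odd set $Y\cup Y^*\cup\{a_j\}$. If $Y\neq\emptyset$, this set is a shore of a tight cut.

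\paragraph{Every vertex is a terminal.}
Let $i\neq j$. The set $D_i\cap D_j$ contains no $a_k$ and at most one $b_k$, and by (A) its neighbors lie in $(D_i\cap D_j)^*$. So (B) applies to $D_i\cap D_j\cap X$, and this set is empty. In particular $D_{k-1}\cap D_{k+1}=\{b_k\}$, and by (A) the only neighbor of $b_k$ is $a_k$.

For each $j$, let $Y_j$ be the set of non-terminals $y$ such that $y^*$ lies in no $D_i$ with $i\neq j$. A neighbor $u$ of such a $y$ belongs to $X$, and by (A) it lies in no $D_i$ with $i\neq j$. So $u=a_j$ if $u$ is a terminal, and $u\in Y_j^*$ otherwise. By (B), $Y_j=\emptyset$. But each vertex of $X$ lies in at most one $D_i$, so each non-terminal lies in some $Y_j$. Hence there are no non-terminals.

\paragraph{Conclusion.}
We have $X=\{a_0,\dots,a_4\}$, and every edge of $C_i$ ends at $a_i$. By~\ref{pentagon}, $a_i$ and $a_j$ are adjacent exactly when $j=i\pm1$. The classes are the same for both shores, so with the colors interchanged we get $\bar X=\{a'_0,\dots,a'_4\}$, where every edge of $C_i$ ends at $a'_i$, and $a'_i,a'_j$ are adjacent exactly when $j=i\pm2$. Thus $G$ is a Petersen brick.\qed

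\section{Proof of the Main Theorem}\label{sec:main}

We need three elementary constructions of bases.

\begin{fact}\label{glue}
{\bf Gluing.} \emph{Let $C$ be a separating cut with contractions $G_1,G_2$. For $i=1,2$, let $B_i$ be a linearly independent set of perfect matchings of $G_i$ that covers $E(G_i)$. Then $P(G;C)$ contains a linearly independent set $B$ of $|B_1|+|B_2|-|C|$ perfect matchings that covers $E$ and has the following property. A vector is a real (respectively, integer) combination of $B$ if and only if its restriction to $G_i$ is such a combination of $B_i$ for $i=1,2$.}

For each $e\in C$, choose a spanning tree of the complete bipartite graph between the members of $B_1$ containing $e$ and the members of $B_2$ containing $e$. Let $B$ consist of the unions $M_1\cup M_2$ over all tree edges $M_1M_2$. It has the stated size and covers $E$.

Suppose the restrictions of $z$ have coefficients $\lambda_M$ with respect to $B_1$ and $B_2$. Writing $z$ as a combination of $B$ amounts to weighting the tree edges so that the weights at each node $M$ sum to $\lambda_M$. On either side of the tree for $e$, the $\lambda_M$ sum to $z_e$. Removing leaves one at a time therefore shows that the weights exist, are unique, and are integers if the $\lambda_M$ are. Uniqueness gives linear independence, and the converse implication is clear.

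In particular, \emph{if $G_1$ and $G_2$ are good, then so is $P(G;C)$.}
\end{fact}

\begin{fact}\label{lift}
{\bf Adding one matching.} \emph{Let $F$ be a face of $P(G)$ with a good facet $F'$. Suppose $w\in\Z^E$ is orthogonal to $F'$, and $w^\top M=1$ for some perfect matching $M\in F$. Then $F$ is good.}

For $x\in\lin(F)\cap\Z^E$, the vector $x-(w^\top x)M$ lies in $\lin(F')\cap\Z^E$, so we may add $M$ to a basis for $F'$. There are two consequences.
\begin{enumerate}
\item[(1)] \emph{If $C=\delta(X)$ is a facet cut, $P(G;C)$ is good, and some perfect matching meets $C$ in exactly three edges, then $G$ is good.} Fix a vertex $v$ and take $w^\top x:=\frac{|X|-1}{2}\,x(\delta(v))-x(E[X])$, which equals $(x(C)-1)/2$ on $P(G)$.
\item[(2)] \emph{If $G$ has no facet cut, then $G$ is good.} In this case every facet of every face is defined by some $x_e\geq0$. Vertices are good, so all faces are good by induction on the dimension, with $w^\top x:=x_e$. By~\ref{shores}, this covers all bipartite graphs.
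\end{enumerate}
\end{fact}

\begin{fact}\label{petersen}
{\bf Petersen bricks.} \emph{Let $Y$ be the vertex set of a $5$-cycle of a Petersen brick $H$. Then
\[
L(H)=\{x\in\bar L(H):x(E[Y])\text{ is even}\}.
\]
This lattice has a basis $B$ of perfect matchings in which one member $M_0$ has five edges in $\delta(Y)$, while the others have one edge in $\delta(Y)$ and together cover $E(H)$.}

Fix a spanning Petersen subgraph of $H$. It has six perfect matchings $M_0,\dots,M_5$, where $M_0$ consists of the five edges leaving $Y$. Any two share exactly one edge, and each edge lies in exactly two. For each further edge $e'$ of $H$, parallel to an edge $e$ of the subgraph, choose $i\geq1$ with $e\in M_i$ and put $M_{e'}:=M_i-e+e'$. Let $B$ consist of all the $M_i$ and $M_{e'}$. It generates every difference $e'-e$, and hence generates $L(H)$.

Consider $x=\sum_i\lambda_iM_i+\sum_{e'}\mu_{e'}M_{e'}$. Here $\mu_{e'}=x_{e'}$, and the entries of the first sum on the Petersen subgraph are the numbers $\lambda_i+\lambda_j$ with $i\neq j$. So $B$ is linearly independent. If $x$ is integral, then the $\mu_{e'}$ are integers, and the $\lambda_i$ are either all in $\Z$ or all in $\frac12+\Z$. The number $x(E[Y])=2(\lambda_1+\dots+\lambda_5)+2\sum_{e'}\mu_{e'}$ is even in the first case and odd in the second.
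\end{fact}

\begin{proof}[Proof of Theorem~\ref{basis}]
We use induction on $|V|$. By~\ref{lift}(2), we may assume that $G$ is a brick, not a Petersen brick, and has a facet cut. Call a shore $Z$ of a facet cut \emph{exceptional} if $G/\bar Z$ is a Petersen brick.

\paragraph{Good facets.}
Let $\delta(X)$ be a facet cut, and suppose that $F:=P(G;\delta(X))$ is not of the form $P(G;\delta(Z))$ with $Z$ exceptional. We claim that $F$ is good. By~\ref{glue} and symmetry, it suffices to show that $G/\bar X$ is good.

Take a minimal odd set $Z\subseteq X$ with $|Z|>1$ and $F\subseteq P(G;\delta(Z))$. As $G$ has no tight cut, $\delta(Z)$ is a facet cut defining $F$. The graph $G/\bar Z$ is non-bipartite by~\ref{shores} and has no tight cut by minimality. It is therefore a smaller brick, and not a Petersen brick, so it is good. If $Z=X$, we are done.

Otherwise $\delta(Z)$ is a tight cut of $G/\bar X$, and by~\ref{glue} it is enough to show that its other contraction $G/\bar X/Z$ is bipartite. Since the two cuts define the same facet, $x(\delta(Z))-\gamma\,x(\delta(X))$ is constant on $P(G)$ for some $\gamma>0$. The corresponding $\pi$ from~\ref{potentials} vanishes on $Z\cup\bar X$, by~\ref{shores}. Within $X\setminus Z$, it equals $1$ at the neighbors of $Z$, equals $-\gamma$ at the neighbors of $\bar X$, and takes opposite values at adjacent vertices. As $G$ is connected, $\pi$ is nonzero throughout $X\setminus Z$. Its sign gives the bipartition, with the contracted $Z$ counted as negative and the contracted $\bar X$ as positive. This proves the claim.

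If there is no exceptional shore, the claim, the Intersection Theorem and~\ref{lift}(1) show that $G$ is good.

\paragraph{An exceptional shore.}
Suppose that $Z$ is exceptional, and put $H:=G/\bar Z$. The contracted vertex has three neighbors in $H$. The other six vertices of $Z$ form a hexagon $h_1\dots h_6$, and one of the three neighbors, say $u$, is adjacent to $h_1$ and $h_4$. So $Y:=\{u,h_1,h_2,h_3,h_4\}$ spans a $5$-cycle.

As $\delta(Z)$ is not tight, some perfect matching of $G$ covers all three neighbors by edges of $\delta(Z)$. We can match the hexagon in either of its two ways. This gives perfect matchings $M,M'$, each with three edges in $\delta(Z)$, such that $|M\cap\delta(Y)|=1$ and $|M'\cap\delta(Y)|=3$.

Let $d:=\dim P(G)$, take $B$ and $M_0$ from~\ref{petersen}, and let $B'$ be a basis of $\lin(P(G/Z))$ consisting of perfect matchings. Gluing $B$ to $B'$ gives a basis of $\lin(P(G;\delta(Z)))$, which has $d$ members. Gluing $B\setminus\{M_0\}$ to $B'$ therefore gives $d-1$ linearly independent perfect matchings. They cover $E$, and each meets both $\delta(Z)$ and $\delta(Y)$ once. Adding $M$, which meets $\delta(Z)$ three times, gives $d$ linearly independent points of the proper face $P(G;\delta(Y))$. Hence $\delta(Y)$ is a facet cut.

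On $M$, $M'$ and an extension of $M_0$, the function $x(\delta(Y))-1$ takes the values $0$, $2$ and $4$. For an exceptional shore $Z'$, the function $x(\delta(Z'))-1$ takes only the values $0$ and $2$ on perfect matchings. These functions are not proportional on $P(G)$, so they define different facets. By the claim, $P(G;\delta(Y))$ is good, and~\ref{lift}(1) applied to $M'$ shows that $G$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction along the given decomposition. If $G$ has no tight cut, then Theorem~\ref{basis} or~\ref{petersen} applies. Otherwise let $G_1,G_2$ be the contractions of the first tight cut $C$, and glue bases of $L(G_1)$ and $L(G_2)$ that consist of perfect matchings. Since $P(G;C)=P(G)$, it follows from~\ref{glue} that the resulting set is a basis of $L(G)$. It also follows that a vector lies in $L(G)$, or in $\bar L(G)$, exactly when its two restrictions lie in the corresponding lattices of $G_1$ and $G_2$. Each $H_i$ comes from the decomposition of $G_1$ or of $G_2$, so the parity conditions for these two graphs together are the stated conditions for $G$.
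\end{proof}

\end{document}
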